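\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Stability and Complementarities in Large Random Models of Team Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study overlapping teams of heterogeneous size, when each agent has a bounded number of opportunities and potential partners are drawn at random. Suppose that at most one member of each team has non-substitutable preferences. Then, for every preference profile, removing $O(\sqrt{m\log m})$ of the $m$ potential projects on average leaves a state that no team, and no coalition up to logarithmic size, can block. If the other members work on one project only, the state is \emph{coalitionally stable} and Pareto efficient. With two non-substitutable members the conclusion is false: every state may be blocked by a positive share of all projects, although continuum models have stable outcomes for arbitrary preferences. Finally, for substitutable preferences, a spectral radius determines exactly when a decentralized process can approach stability in a bounded number of rounds.
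\end{abstract}

\section{Introduction}\label{s:intro}

This paper asks when a large population that works in overlapping teams has a stable state. We build on the model of Boncinelli, Muscillo and Pin (2021), hereafter BMP, in which agents have limited time and a \emph{technology} lists the projects that they can carry out together. BMP prove that coalitionally stable states exist when all projects are equivalent in cost and value. They conjecture that existence holds more generally, and they ask when a planner who can alter the technology can make stable states efficient.

We consider these questions for large and sparse technologies, without direct externalities. Every agent has a bounded number of opportunities and a utility over sets of them. Chance determines with whom each opportunity is shared.

Our main finding (Proposition \ref{p:main}) is that the classical obstacles to stability affect only a vanishing share of the projects, provided that at most one member of each team views projects as complements. That member may have any monotone preference. There is no need for two sides, for teams of equal size, or for aligned preferences. Once the planner removes a vanishing share of the technology, some state is immune to every team and to every coalition up to logarithmic size. When the other members have time for one project only, it is immune to all coalitions and Pareto efficient. This last case includes ordinary coalition formation, and many-to-one matching with arbitrary complementarities for firms.

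One such member per team is the limit (Proposition \ref{p:two}). We construct a model of work in pairs, with complementarities for both partners, where every state is blocked by a positive share of the projects. Hence the existence of pair-wise stable outcomes for arbitrary preferences, which holds with a continuum of agents, fails in large sparse markets even in an approximate sense.

We then ask whether agents can find almost stable states by themselves (Proposition \ref{p:local}). The answer depends on the rate at which one change of mind triggers others. If this rate is at most one in some aggregate equilibrium, a bounded number of rounds of communication is enough. Otherwise the number of rounds must grow at least logarithmically with the population. The second case already occurs with teams of three and four opportunities per agent.

Section \ref{s:lit} reviews related work and Section \ref{s:model} sets up the model. Section \ref{s:exist} proves existence, and Section \ref{s:limits} shows its limits. Section \ref{s:dyn} studies decentralized processes. Section \ref{s:concl} lists open questions.

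\section{Literature}\label{s:lit}

Stable outcomes can fail to exist without two sides (Gale and Shapley, 1962), with teams of three (Alkan, 1988), and with complementarities (Kelso and Crawford, 1982). One remedy is to restrict preferences, as in Pycia (2012) and Rostek and Yoder (2020). Another is to relax feasibility, through fractional teams (Aharoni and Fleiner, 2003) or modified capacities (Nguyen and Vohra, 2018). Such a modification may touch every agent, and it is not small when capacities are small.

A third remedy is a large market. Che, Kim and Kojima (2019) obtain existence with finitely many firms and a continuum of workers. With a continuum of agents, Azevedo and Hatfield (2018) obtain stable outcomes in two-sided markets where one side has substitutable preferences, and our condition is a multilateral version of theirs. Jagadeesan and Vocke (2024) prove that tree-stable outcomes, which are pair-wise stable, exist for arbitrary preferences. Greinecker and Vocke (2026) extend this result to general type spaces. In these models an agent can contract with any member of a divisible type, and this supplies convexity. Our agents are indivisible and each has a few potential partners.

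For finite random markets with short lists, the closest results are those of Kojima, Pathak and Roth (2013) and Ashlagi, Braverman and Hassidim (2014) on matching with couples. They obtain exact stability when couples are a vanishing share of the market, by showing that chains of rejections do little harm. We allow complementarities in every team, and chains that branch forever. In marriage markets with short lists, almost stable matchings can be found in a bounded number of rounds (Flor\'een et al., 2010). Proposition \ref{p:local} determines how far this extends when the technology is random.

Several of our tools are borrowed. Describing stability by a fixed point of offers goes back to Adachi (2000) and Fleiner (2003). The partition in Lemma \ref{l:sum} is the one that Brise and G\"artner (2011) associate with nondegenerate violator spaces. Combining a second moment with concentration is due to Frieze (1990). Its entropy form, based on the invariant of Bowen (2010), is developed by Backhausz, Bordenave and Szegedy (2022). Marcus et al.\ (2026) compute moments of the number of fixed points of random Boolean networks with one-way connections, and relate them to a transition between a frozen and a chaotic phase. In a team, influence runs both ways. Our central step is to show that one unrestricted member per team still keeps the moments under control. The threshold of Section \ref{s:dyn} is related to endogeny (Aldous and Bandyopadhyay, 2005), and its negative half adapts the overlap argument of Gamarnik and Sudan (2017).

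\section{Model}\label{s:model}

\subsection{The random team formation model}

Fix integers $k,d\ge2$. There is a finite set $A$ of \emph{activities}, each of which may be performed by many teams. Activity $a$ has its own set $R_a$ of $k_a\le k$ \emph{roles}. Each agent $i$ has a time endowment $w_i$ and a nonempty set $S_i$ of at most $d$ opportunities, called \emph{slots}. Slot $s$ has a role and a time requirement $t_s$. Every role of activity $a$ has the same number $m_a\ge1$ of slots. We write
\[
m=\sum_a m_a,\qquad L=m/|A|.
\]

Independently for each activity, the slots are split uniformly at random into $m_a$ \emph{tuples}, each with one slot of every role. The result is the \emph{grouping} $G$. A tuple whose slots belong to distinct agents is a \emph{project}, and these agents are its team. The other tuples are \emph{void}. The set $P$ of projects is the \emph{technology}.

A bundle $B\subseteq S_i$ is \emph{feasible} if $\sum_{s\in B}t_s\le w_i$. For $x\subseteq P$, let $x_i$ be the set of slots of $i$ that are used in $x$. We call $x$ a \emph{state} if every $x_i$ is feasible. Agent $i$ receives $u_i(x_i)$, where $u_i$ has no ties among feasible bundles. For $O\subseteq S_i$, her best feasible subset of $O$ is $C_i(O)$.

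Logarithms are natural and $H$ denotes entropy. The letter $K$ stands for constants that may change from line to line. Until Section \ref{s:dyn} they depend only on $k$ and $d$.

\subsection{Assumptions}

We maintain throughout the non-satiation assumption of BMP.

\renewcommand{\theassumption}{v0}
\begin{assumption}\label{v0}
If $B\subsetneq B'$ are feasible bundles, then $u_i(B)<u_i(B')$.
\end{assumption}

A feasible bundle $B$ is \emph{locally best} in $O\supseteq B$ if $C_i(B\cup\{s\})=B$ for every $s\in O$. Agent $i$ is \emph{trap-free} if this happens only for $B=C_i(O)$. Such an agent reaches her best bundle by considering new projects one at a time.

Substitutable preferences are trap-free. Indeed, if $B\subseteq O$ is feasible and $B\ne C_i(O)$, then Assumption \ref{v0} gives some $s\in C_i(O)\setminus B$, and substitutability gives $s\in C_i(B\cup\{s\})$. This covers additive utility with equal time requirements. Lexicographic preferences are trap-free for any time requirements, as one sees by taking the best $s\in C_i(O)\setminus B$.

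We designate one role of each activity as its \emph{lead} role.

\renewcommand{\theassumption}{c1}
\begin{assumption}\label{c1}
Every agent who has a slot in a non-lead role is trap-free.
\end{assumption}

\renewcommand{\theassumption}{c2}
\begin{assumption}\label{c2}
Every agent who has a slot in a non-lead role has time for at most one project.
\end{assumption}

Assumption \ref{c2} implies Assumption \ref{c1}. Neither restricts agents who only lead.

\subsection{Notions of stability}

\begin{definition}
Let $P'\subseteq P$ and let $x\subseteq P'$ be a state.
\begin{itemize}
\item[(i)] A project $e\in P'\setminus x$ \emph{blocks} $x$ if $s\in C_i(x_i\cup\{s\})$ for every slot $s$ of $e$, where $i$ is the owner of $s$. The state is \emph{team-wise stable} in $P'$ if no project of $P'$ blocks it.
\item[(ii)] A nonempty coalition $I$ \emph{can deviate} if there are sets $y\subseteq x$ and $z\subseteq P'\setminus x$ such that each project of $y$ has a member in $I$, each project of $z$ has all its members in $I$, and $(x\setminus y)\cup z$ is a state that all agents in $I$ strictly prefer to $x$. The state is \emph{coalitionally stable} in $P'$ if no coalition can deviate.
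\end{itemize}
\end{definition}

Part (ii) is the definition of BMP. Part (i) is stronger than their myopic notion, because members may abandon old projects to make time for the new one.

\subsection{What does the model cover?}

Take any team formation model without direct externalities and treat each of its projects as an activity. Make $n$ copies of every agent, and let each copy of a project join random copies of its members. This is an instance of our model, so preferences can depend on the types of partners. Since utilities may also differ from agent to agent, idiosyncratic tastes are covered too. The number of activities may grow with the population, which allows partners to be drawn from small local pools.

\begin{example}[Roommates]
Three agents have time for one partner each, and their preferences are cyclic. If we take $n$ separate copies, then $n$ projects must be removed before a team-wise stable state exists. Some assumption on the technology is therefore needed. With random partners, the technology consists of cycles of length $3j$, where $j$ runs over the cycle lengths of a random permutation. With probability tending to one some $j$ is odd, and no state is team-wise stable. Some removal is therefore needed as well.
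\end{example}

\section{Existence of stable states}\label{s:exist}

\subsection{Answers and labelings}

If agent $i$ is offered the slots in $O$, her \emph{answer} at slot $s$ is
\[
\sigma_s(O)=\mathbf 1\{s\in C_i(O\cup\{s\})\}.
\]
It does not depend on whether $s\in O$.

A \emph{labeling} gives each slot $s$ of activity $a$ a label $\tau_s\in\{0,1\}^{R_a}$. The coordinate of the role of $s$ is its answer $\sigma_s$. The other coordinates are its \emph{inputs} $\xi_s$, which stand for the answers of the partners. The slot is \emph{offered} if all its inputs are $1$, and $O_i$ is the set of offered slots of $i$.

The labeling is \emph{valid at $i$} if $\sigma_s=\sigma_s(O_i)$ for all $s\in S_i$, and \emph{valid} if it is valid at every agent. Thus every choice of inputs determines one valid labeling. A tuple is \emph{consistent} if all its slots have the same label. A \emph{solution} is a valid labeling under which all tuples are consistent. Only consistency depends on $G$.

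Let $p$ assign a probability $p_\rho$ to each role $\rho$. Let $\Prob_p$ be the law of the valid labeling with independent inputs, where an input from role $\rho$ equals $1$ with probability $p_\rho$. Let $F_\rho(p)$ be the expected share of $\rho$-slots that answer $1$. An \emph{aggregate equilibrium} is a fixed point of $F$. One exists by Brouwer's theorem, whatever the preferences. The difficulty is to realize it on a finite technology.

\subsection{Preliminary results}

For a feasible bundle $B$, let $V(B)=\{s\notin B: C_i(B\cup\{s\})=B\}$.

\begin{lemma}\label{l:sum}
(a) If $i$ is trap-free, the intervals $\{O:B\subseteq O\subseteq B\cup V(B)\}$, for $B$ feasible, partition the subsets of $S_i$. On the interval of $B$ we have $C_i(O)=B$, and $\sigma_s(O)=0$ exactly for $s\in V(B)$.

(b) For each $s\in S_i$, let $\kappa_s(\cdot\mid0)$ and $\kappa_s(\cdot\mid1)$ be distributions on the inputs of $s$. Suppose that $i$ is trap-free, or that the two distributions agree for every $s$. Then, summing over the valid labelings of $S_i$,
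\begin{equation}\label{e:sum}
\sum\ \prod_{s\in S_i}\kappa_s(\xi_s\mid\sigma_s)=1.
\end{equation}
\end{lemma}

\begin{proof}
(a) A set $O$ lies in the interval of $B$ if and only if $B$ is locally best in $O$, that is, $B=C_i(O)$. For such $O$, the slots of $B$ have answer $1$. A slot $s\notin B$ has answer $0$ if and only if $C_i(O\cup\{s\})=B$, which means that $s\in V(B)$.

(b) If the distributions agree, we are summing a product measure over all inputs. Suppose that $i$ is trap-free, and let $q_s$ be the probability under $\kappa_s(\cdot\mid1)$ that $s$ is offered. The answers are constant on the interval of $B$, so this interval contributes
\[
\prod_{s\in B}q_s\prod_{s\notin B\cup V(B)}(1-q_s).
\]
This is its probability when slots are offered independently with probabilities $q_s$. By (a), these probabilities sum to one.
\end{proof}

Let $X$ be the number of solutions, and put $\Lambda=\sum_a\log(m_a+1)$.

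\begin{lemma}\label{l:moments}
Under Assumption \ref{c1}, $\E X\le e^{k2^k\Lambda}$ and $\Prob(X>0)\ge e^{-k4^k\Lambda}\,\E X$.
\end{lemma}

\begin{proof}
In a solution, all roles of activity $a$ have the same empirical distribution $\pi_a$ of labels. There are at most $e^{2^k\Lambda}$ choices of $(\pi_a)_a$. Fix one. A labeling with these distributions makes all tuples consistent with probability
\begin{equation}\label{e:cons}
\prod_a\binom{m_a}{m_a\pi_a}^{-(k_a-1)},
\quad\text{where}\quad
\frac{e^{m_aH(\pi_a)}}{(m_a+1)^{2^k}}\le\binom{m_a}{m_a\pi_a}\le e^{m_aH(\pi_a)}
\end{equation}
are the usual bounds on multinomial coefficients.

To count the valid labelings with these distributions, we use \eqref{e:sum}. At a non-lead slot, let $\kappa_s$ be the conditional law under $\pi_a$ of the inputs given the answer. At a lead slot, let it be the unconditional law of the inputs. By Assumption \ref{c1}, Lemma \ref{l:sum}(b) applies to every agent. So the weights $\prod_s\kappa_s(\xi_s\mid\sigma_s)$ of all valid labelings sum to one.

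Let $\tau\sim\pi_a$ and call the lead role $1$. Each labeling being counted has weight $\exp(-\sum_am_aH_a)$, where
\[
H_a=H\big((\tau_\rho)_{\rho\ne1}\big)+\sum_{\rho\ne1}\big(H(\tau)-H(\tau_\rho)\big)\le(k_a-1)H(\pi_a)
\]
by subadditivity of entropy. Hence there are at most $\exp\sum_a(k_a-1)m_aH(\pi_a)$ of them. Multiplying by \eqref{e:cons} and summing over $(\pi_a)_a$ gives the first bound.

Now condition on the event that a given labeling $\ell$ is a solution. The grouping becomes uniform among those that join only slots with equal labels. This is again an instance of the model, with each activity split into at most $2^k$ activities, and it satisfies Assumption \ref{c1}. The first bound gives $\E[X\mid\ell\text{ is a solution}]\le e^{k4^k\Lambda}$. Therefore $\E X^2\le e^{k4^k\Lambda}\,\E X$, and the Cauchy--Schwarz inequality gives the second bound.
\end{proof}

We need two standard facts about $G$. A \emph{swap} exchanges two slots of the same role between their tuples. A \emph{cycle} is a cycle in the bipartite multigraph of agents and tuples whose edges are the slots. Its length is its number of agents, so a void tuple lies on a cycle of length one.

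\begin{lemma}\label{l:std}
(a) If a swap changes $f(G)$ by at most $c$, then $\Prob(f\le\E f-t)$ and $\Prob(f\ge\E f+t)$ are at most $\exp(-t^2/(2kmc^2))$.

(b) The expected number of tuples on cycles of length at most $r$ is at most $2k|A|(kd)^r$.
\end{lemma}

\begin{proof}
Number the tuples, and generate $G$ by a uniform bijection from slots to tuples for each role.

(a) Reveal the bijections one slot at a time. There are at most $km$ steps. Two outcomes of a step can be coupled by one swap, so Azuma's inequality applies with increments $c$.

(b) Fix a tuple $e$ of activity $a$ and a role $\rho$. Swap the $\rho$-slot of $e$ with that of a uniform tuple $e'$ of $a$. The new grouping is independent of $e'$. Suppose that, before the swap, a cycle of length at most $r$ used the $\rho$-slot of $e$. Then either $e'$ was on that cycle, or $e'$ is now within $r$ steps of $e$, where a step joins tuples with a common agent. At most $(kd)^r$ tuples are that close to $e$. The supposition thus has probability at most $(r+(kd)^r)/m_a$. Sum over $\rho$, $e$ and $a$.
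\end{proof}

Let $\Delta(G)$ be the least number of inconsistent tuples under a valid labeling. For $L\ge2$ put
\begin{equation}\label{e:rate}
\mathcal E=\min\Big\{K\,m\,L^{-1/4}\sqrt{\log L},\ \ K'\sqrt{m\log m}\Big\},
\end{equation}
where $K'$ depends only on $k$, $d$ and $|A|$.

\begin{lemma}\label{l:defect}
Under Assumption \ref{c1}, $\E\Delta\le\mathcal E$ for suitable $K$ and $K'$.
\end{lemma}

\begin{proof}
The \emph{histogram} $h$ of a labeling records the number $h_{\rho\tau}$ of $\rho$-slots with label $\tau$. Let $N(h)$ be the number of valid labelings with histogram $h$. For a nonnegative vector $g$ with sum $|g|$, let $\Psi(g)=|g|\log|g|-\sum_\tau g_\tau\log g_\tau=|g|H(g/|g|)$.

\emph{Step 1: a bound for each histogram.} Suppose $N(h)>0$. Put $g_{a\tau}=\max_{\rho\in R_a}h_{\rho\tau}$, so that $m_a\le|g_a|\le km_a$. For each $\rho\in R_a$ and each $\tau$, add $g_{a\tau}-h_{\rho\tau}$ fictitious agents with a single $\rho$-slot. Give such an agent enough time for her slot if and only if $\tau_\rho=1$. She is trap-free and always answers $\tau_\rho$.

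Each valid labeling with histogram $h$ extends to a valid labeling of the enlarged model in which every role of $a$ has counts $g_a$. By \eqref{e:cons} and Lemma \ref{l:moments}, the enlarged model has a solution with probability at least $e^{-\Gamma(h)}$, where
\[
\Gamma(h)=\sum_a(k_a-1)\Psi(g_a)-\log N(h)+K\Lambda .
\]
In particular $\Gamma(h)\ge0$. A swap changes $\Delta$ by at most $2$. So, by Lemma \ref{l:std}(a), the mean of $\Delta$ in the enlarged model is at most $K\sqrt{m\Gamma(h)}$.

Now dissolve the tuples that contain a fictitious agent, and regroup their real slots uniformly. The law of the resulting grouping is invariant under permutations of the real slots of each role, so it is uniform. It follows that
\begin{equation}\label{e:pad}
\E\Delta\le k\sum_a(|g_a|-m_a)+K\sqrt{m\Gamma(h)}.
\end{equation}

\emph{Step 2: averaging over histograms.} Fix an aggregate equilibrium $p$, and let $\pi_a$ be the product law on $\{0,1\}^{R_a}$ with means $p_\rho$. Suppose that a random valid labeling $\ell$, with histogram $h$, satisfies
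\begin{equation}\label{e:trial}
H(\ell)\ge\sum_a(k_a-1)m_aH(\pi_a)-\Gamma_0,
\qquad
\E|h_{\rho\tau}-m_a\pi_a(\tau)|\le D_a
\end{equation}
for all $a$, $\rho\in R_a$ and $\tau$, where $D_a\ge1$. Then
\[
\E\log N(h)\ge H(\ell\mid h)\ge H(\ell)-k2^k\Lambda .
\]
Also $\E|g_{a\tau}-m_a\pi_a(\tau)|\le kD_a$. On $[0,km_a]$ we have
\[
|x\log x-y\log y|\le K(1+|x-y|)\log(m_a+1),
\]
so $\E\Psi(g_a)\le m_aH(\pi_a)+KD_a\log(m_a+1)$. Averaging \eqref{e:pad} over $h$ and using Jensen's inequality,
\begin{equation}\label{e:avg}
\E\Delta\le K\sum_aD_a+K\Big(m\Gamma_0+m\sum_aD_a\log(m_a+1)\Big)^{1/2}.
\end{equation}

\emph{Step 3: two choices of $\ell$.} First take $\ell\sim\Prob_p$. Its entropy is that of its inputs, so we can take $\Gamma_0=0$. The answer at a slot is independent of the inputs at that slot, and $F(p)=p$. Hence $\E h_{\rho\tau}=m_a\pi_a(\tau)$. Agents are independent, so $\operatorname{Var}h_{\rho\tau}\le dm_a$ and we can take $D_a=\sqrt{dm_a}$. By Cauchy--Schwarz and the concavity of $\log^2(x+e)$,
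\[
\sum_a\sqrt{m_a}\log(m_a+1)\le mL^{-1/2}\log(L+e).
\]
Then \eqref{e:avg} gives the first term of \eqref{e:rate}.

For the second term, sort agents into classes by the roles of their slots and by their choice function $C_i$. The number of classes is bounded in terms of $k$, $d$ and $|A|$. In each class, consider the $\Prob_p$-expected number of agents with each valid local labeling. Round these numbers up or down, preserving their sum, and let $\ell$ be uniform among the labelings with the rounded counts. The estimates above for multinomial coefficients and for $x\log x$ give \eqref{e:trial} with $\Gamma_0=K'\log m$ and $D_a=K'$. Apply \eqref{e:avg} again.
\end{proof}

\subsection{Team-wise and coalitionally stable states}

\begin{proposition}\label{p:main}
Suppose that Assumptions \ref{v0} and \ref{c1} hold and $L\ge2$. Let $r=\lfloor\log L/(2\log(kd))\rfloor$. For each grouping one can choose a technology $P'\subseteq P$ and a state $x\subseteq P'$ such that
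\[
\E|P\setminus P'|\le\min\Big\{K\,m\,L^{-1/4}\sqrt{\log L},\ \ K'\sqrt{m\log m}\Big\},
\]
where $K=K(k,d)$ and $K'=K'(k,d,|A|)$, and such that in $P'$:
\begin{itemize}
\item[(i)] $x$ is team-wise stable;
\item[(ii)] no coalition of at most $r$ agents can deviate from $x$;
\item[(iii)] under Assumption \ref{c2}, $x$ is coalitionally stable and Pareto efficient.
\end{itemize}
\end{proposition}

\begin{proof}
Take a valid labeling that attains $\Delta(G)$. A tuple is \emph{bad} if it is inconsistent or lies on a cycle of length at most $\max\{r,1\}$. An agent is \emph{regular} if none of her slots is in a bad tuple. Let $x$ consist of the tuples that are not bad and whose label is all ones. Let $P'$ consist of $x$ and of the projects whose members are all regular.

Each bad tuple causes at most $kd$ removals. By Lemmas \ref{l:std}(b) and \ref{l:defect}, the expected number of bad tuples is at most $\mathcal E+Km/\sqrt L$. Since $m/\sqrt L=\sqrt{m|A|}$, the bound follows.

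For every agent, $x_i\subseteq C_i(O_i)$, so $x$ is a state. For a regular agent, $x_i=C_i(O_i)$. If she answers $0$ at $s$, then $C_i(O_i\cup\{s\})=x_i$, and so
\begin{equation}\label{e:no}
\text{she prefers no feasible subset of $O_i\cup\{s\}$ to $x_i$.}
\end{equation}
Every project in $P'\setminus x$ is consistent, has regular members, and has a slot with answer $0$. By \eqref{e:no}, it does not block $x$. This proves (i).

Suppose that $I$ can deviate by starting the projects in $z$. By Assumption \ref{v0}, there is some $e_1\in z$. One of its slots $s_1$ has answer $0$. Its owner $i_1$ is in $I$ and gains. By \eqref{e:no}, her new bundle contains a slot $t\ne s_1$ that is not offered. As $t\notin x_{i_1}$, it belongs to a project $e_2\in z$. Because $t$ is not offered, another slot $s_2$ of $e_2$ has answer $0$, and we can repeat the argument with its owner. We obtain an infinite walk that never uses the same slot twice in a row. It contains a cycle with agents in $I$ and projects in $z$. No project of $z$ is bad, so $|I|>r$. This proves (ii).

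Now assume \ref{c2}. The new bundle of $i_1$ contains both $s_1$ and $t$, so $t$ is a lead slot. Then $s_2$ is not a lead slot, and the new bundle of its owner is $\{s_2\}$. This contradicts \eqref{e:no}, so no coalition can deviate. Finally, if a state Pareto dominated $x$, the agents whose bundles change would all gain strictly, and they could deviate.
\end{proof}

This is the main result of the paper. The constants do not depend on utilities, endowments or time requirements. By the first bound, the expected share of removed projects is small as soon as the average pool size $L$ is large, however many pools there are. By the second, it is $O(\sqrt{\log m/m})$ for a fixed set of activities.

\section{Limits of stability}\label{s:limits}

Both constructions in this section have $n$ identical agents, an activity performed alone, and an activity performed in pairs. Each agent has $D/2$ slots in each of the two roles of the latter. We call these her \emph{joint} slots. They form $M=nD/2$ tuples.

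For a set $E$ of $\alpha n$ agents, let $\iota(E)$ be the number of joint tuples with both slots in $E$. It is hypergeometric with mean $\alpha^2M$. By Hoeffding's inequality and a union bound, with probability at least $1-2^{n+1}e^{-2n}$,
\begin{equation}\label{e:mix}
|\iota(E)-\alpha^2M|\le\sqrt{Mn}\qquad\text{for every }E.
\end{equation}
By Lemma \ref{l:std}(b), with probability tending to one there are $o(n)$ void tuples.

\subsection{Complementarities for two members}

\begin{proposition}\label{p:two}
There are $D$, $\varepsilon>0$, time constraints and a utility satisfying Assumption \ref{v0} such that the following holds with probability tending to one as $n\to\infty$. Every state is blocked by at least $\varepsilon n$ projects. If fewer than $\varepsilon n$ projects are removed, then no state is team-wise stable, and some coalition of at most two agents can deviate from every state.
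\end{proposition}

Think of a researcher who writes as many joint papers as she can, unless some of them form one of the combinations that allow her to write a book. In that case she keeps only those and writes the book. We choose the combinations so that every long list of papers contains one, while they remain too rare for most researchers to write books at once.

\begin{proof}
We choose a small rational $\gamma>0$, then a large even $D$ for which $\gamma D$ and $\omega=\gamma^2D$ are integers, and then $\varepsilon>0$, with $\sqrt{2/D}+5\varepsilon\le\gamma^3$.

\emph{Step 1: preferences.} There is a family $\mathcal F$ of $\omega$-subsets of the $D$ joint slots such that every set of $\gamma D$ slots contains a member of $\mathcal F$, and
\[
|\mathcal F|\le2D\,(\gamma-\gamma^2)^{-\omega}.
\]
Indeed, a uniform $\omega$-subset lies in a given set of size $\gamma D$ with probability at least $(\gamma-\gamma^2)^\omega$. So $\lceil D(\gamma-\gamma^2)^{-\omega}\rceil$ independent draws fail with probability at most $2^De^{-D}<1$.

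Each agent has $D$ units of time. A joint slot takes one unit, and her single solo slot $o$ takes $D-\omega$. For a set $B$ of joint slots, let
\[
u(B)=|B|,\qquad u(B\cup\{o\})=|B|+\tfrac12+D\cdot\mathbf 1\{B\in\mathcal F\}\quad(|B|\le\omega),
\]
with ties broken by a small perturbation. Assumption \ref{v0} holds.

In a state, call an agent \emph{content} if her bundle is $B\cup\{o\}$ with $B\in\mathcal F$, and \emph{eager} otherwise. Two kinds of projects block: an inactive project between two eager agents, and the solo project of an eager agent with at least $\gamma D$ joint projects. In both cases the team can deviate as a coalition, since in the first case its members drop only solo projects. It is enough to rule out states with fewer than $\varepsilon n$ projects of these kinds.

\emph{Step 2: eager agents absorb few projects.} Consider such a state, assuming \eqref{e:mix} and at most $\varepsilon n$ void tuples. Let $E$ be the set of eager agents, with $|E|=\alpha n$ and $\alpha=\beta\gamma$. Let $b$ be the number of active projects between an eager and a content agent. Counting the active joint slots of eager agents,
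\[
2\big(\alpha^2M-\sqrt{Mn}-2\varepsilon n\big)+b\le\alpha n\gamma D+\varepsilon nD .
\]
Dividing by $\omega n$ gives $\beta^2+b/(\omega n)\le\beta+\gamma$. In particular $\alpha\le2\gamma$. Content agents use $W=(1-\alpha)\omega n$ joint slots, and $\psi=b/W$ satisfies
\begin{equation}\label{e:region}
0\le\psi\le\frac{\beta-\beta^2+\gamma}{1-2\gamma}.
\end{equation}

\emph{Step 3: content agents cannot serve each other.} Fix $|E|$ and $b$ satisfying \eqref{e:region}. A \emph{plan} specifies $E$, a member of $\mathcal F$ for each agent outside $E$, and $b$ of the $W$ slots so selected. The number of plans is at most $2^n|\mathcal F|^{(1-\alpha)n}\binom Wb$. A plan is \emph{realized} if those $b$ slots are paired with slots of $E$, and the other $2c=W-b$ are paired among themselves. The state of Step 2 gives a realized plan.

A plan can be realized only if $c$ of the $2c$ slots are in each role. They are then paired among themselves with probability $1/\binom Mc\le c!/(M-W)^c$. Reveal next the partners of the $b$ slots, one at a time. Each lies in $E$ with conditional probability at most $\alpha M/(M-W)$.

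We have $W\le2\gamma^2M$ and $c\le(1-\psi)\gamma^2M$. Write $H(\psi)$ for the binary entropy. The logarithm of the expected number of realized plans is at most
\begin{align*}
&n\log(4D)+W\Big[\log\frac1{\gamma(1-\gamma)}+H(\psi)+\psi\log\frac{\beta\gamma}{1-2\gamma^2}
+\frac{1-\psi}2\log\frac{(1-\psi)\gamma^2}{e(1-2\gamma^2)}\Big]+O(\log n)\\
&\le n\log(4D)+W\Big[\psi\log\frac\beta\psi-\frac{1-\psi}2\big(1+\log(1-\psi)\big)+2\gamma\Big]+O(\log n).
\end{align*}
The inequality $\log x\le x-1$ at $x=\beta/(4\psi)$ shows that the last bracket is at most $g(\beta,\psi)+2\gamma$, where
\[
g(\beta,\psi)=\psi(\log4-1)+\frac\beta4-\frac{1-\psi}2\big(1+\log(1-\psi)\big).
\]
On the set $0\le\psi\le\beta-\beta^2$ we have $\psi\le1/4$, and so
\[
g\le\frac{(\log4-3/4)^2}{4(\log4-1)}-\frac38\Big(1+\log\frac34\Big)<0.2621-0.2671=-0.005 .
\]
The compact sets \eqref{e:region} decrease to this set as $\gamma\to0$, and $g$ is continuous. We can therefore fix $\gamma$ so that $g+2\gamma\le-0.004$ on \eqref{e:region}. Since $W\ge\gamma^2Dn/2$, for large $D$ the expected number of realized plans is exponentially small in $n$. There are $O(n^2)$ values of $(|E|,b)$, so with probability tending to one no plan is realized.
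\end{proof}

This model has an aggregate equilibrium, as every model does. The finite technology cannot realize it.

\subsection{Large coalitions}

Without Assumption \ref{c2}, some bound on the size of coalitions is needed in Proposition \ref{p:main}.

\begin{example}[Chains of favors]
Let $D=50$ and call the two roles giving and receiving. Each agent also has $50$ solo slots and time for $50$ projects. Utility is additive, with values close to $1$ for giving, $2$ for solo work and $4$ for receiving. Preferences are substitutable.

Remove $\varepsilon n$ projects and let $x$ be coalitionally stable. An agent who still has all her solo projects available does not give. So only $O(\varepsilon n)$ agents take part in joint projects. Direct each available joint project from giver to receiver. The other agents span no directed cycle, because each agent on it would gain by giving and receiving once in place of two solo projects. Order them topologically, insert the exceptional agents anywhere, and let $E$ be the last half. Only $O(\varepsilon n)+o(n)$ tuples lead out of $E$. By \eqref{e:mix}, however, at least $25n/4-5n-O(1)$ do. For small $\varepsilon$ this is a contradiction.
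\end{example}

\section{Decentralized processes}\label{s:dyn}

In this section we fix a model in which all agents are trap-free, take $n$ copies of each agent, and let $n\to\infty$. Then $m$ is proportional to $n$, and $F$ does not depend on $n$. Constants may depend on the fixed model and on the aggregate equilibrium under discussion.

\subsection{Aggregate outcomes}

A state $x$ induces a labeling: slot $s\in S_i$ answers $\sigma_s(x_i)$, and each slot is labeled with the answers in its tuple. All tuples are consistent. If no slot of $i$ is in a void tuple or a blocking project, then $x_i\subseteq O_i\subseteq x_i\cup V(x_i)$. By Lemma \ref{l:sum}(a), the labeling is then valid at $i$ and $x_i=C_i(O_i)$.

The \emph{profile} of a labeling records how many agents of each type have each local labeling. There are polynomially many profiles. We state the next lemma for general sequences, since we also apply it after conditioning.

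\begin{lemma}\label{l:rigid}
Consider models with a fixed finite list of trap-free types, with $\nu_\theta n+o(n)$ agents of type $\theta$, and with $m_a=\nu_an+o(n)$. For each $n$ fix a profile. Suppose that, for each type with $\nu_\theta>0$, it converges to a law $\mu_\theta$ on valid local labelings. Let $Y_n$ be the expected number of labelings with this profile that make all tuples consistent. Then $Y_n\le e^{o(n)}$.

If $Y_n\ge e^{-o(n)}$, then the inputs are independent under each $\mu_\theta$, and an input from role $\rho$ has mean equal to the limiting share of $\rho$-slots that answer $1$.
\end{lemma}

\begin{proof}
We may assume that all roles of activity $a$ have the same distribution of labels, with limit $\pi_a$ when $\nu_a>0$. By \eqref{e:cons}, $Y_n=e^{n\Phi+o(n)}$, where
\[
\Phi=\sum_\theta\nu_\theta H(\mu_\theta)-\sum_a\nu_a(k_a-1)H(\pi_a).
\]
At every slot, let $\kappa_s$ be the conditional law under $\pi_a$ of the inputs given the answer. Use the unconditional law if the answer has probability zero. By \eqref{e:sum}, the products $\prod_s\kappa_s$ define a probability law $Q_\theta$ on the valid labelings of type $\theta$. Writing $\pi_{a\rho}$ for the marginals of $\pi_a$,
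\[
\sum_\theta\nu_\theta\,\E_{\mu_\theta}[-\log Q_\theta]=\sum_a\nu_a\sum_{\rho\in R_a}\big(H(\pi_a)-H(\pi_{a\rho})\big).
\]
In terms of relative entropy, this says that
\[
\Phi=-\sum_\theta\nu_\theta\,\mathrm{KL}(\mu_\theta\,\|\,Q_\theta)-\sum_a\nu_a\,\mathrm{KL}\Big(\pi_a\,\Big\|\,\bigotimes_\rho\pi_{a\rho}\Big)\le0 .
\]
If $\Phi=0$, then every $\pi_a$ is a product and $\mu_\theta=Q_\theta$, which is the claim.
\end{proof}

\begin{corollary}
Suppose that the aggregate equilibrium $p$ is unique, and let $b_n=o(n)$. With probability tending to one, in every state blocked by at most $b_n$ projects, the copies of agent $i$ have average utility $\E_p\,u_i(C_i(O_i))+o(1)$.
\end{corollary}

\begin{proof}
Otherwise, along a subsequence, some profile bounded away from $\Prob_p$ is induced by such a state with probability $n^{-O(1)}$, and it is valid at all but $o(n)$ agents. Pass to a convergent subsequence. By Lemma \ref{l:rigid}, the limit is $\Prob_{p'}$ with $F(p')=p'$. This contradicts uniqueness.
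\end{proof}

\subsection{A threshold for local processes}

\begin{definition}
A \emph{$T$-round process} is a rule that selects a state for every grouping, possibly using random seeds that are independent of the grouping. Given the seeds, the bundle of each agent is determined by the part of the grouping within $T$ steps of her, where a step joins agents in a common tuple.
\end{definition}

In words, agents exchange arbitrary messages with their potential partners for $T$ rounds. They may know the model, and their computing power is unlimited.

Let $p$ be an aggregate equilibrium, and call a role \emph{uncertain} if $0<p_\rho<1$. An input of an agent is \emph{pivotal} for one of her slots if changing that input alone changes the answer there. For uncertain roles $\rho$ and $\rho'$, let $J_{\rho\rho'}$ be the $\Prob_p$-expected number of inputs from role $\rho'$ that are pivotal for a uniform $\rho$-slot. Let $\lambda(p)$ be the spectral radius of $J$, with $\lambda(p)=0$ if no role is uncertain.

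\begin{proposition}\label{p:local}
\begin{itemize}
\item[(i)] Suppose that $\lambda(p)\le1$ for some aggregate equilibrium. For every $\varepsilon>0$ there is a $T$ such that, for large $n$, some $T$-round process leaves at most $\varepsilon n$ blocking projects in expectation.
\item[(ii)] Suppose that $\lambda(p)>1$ for every aggregate equilibrium. There are $\varepsilon,c>0$ such that, for large $n$, every process with at most $c\log n$ rounds leaves at least $\varepsilon n$ blocking projects in expectation.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of (i)]
Give each $\rho$-slot an independent initial answer with mean $p_\rho$. Independently, \emph{freeze} each slot with a small probability $\eta$. In every round, each slot that is not frozen takes the answer $\sigma_s(O_i)$, where $O_i$ is computed from the previous answers of the partners.

For a bounded number of rounds, the neighborhood of a uniform slot converges to a tree in which each partner slot is an independent uniform slot of its role. An answer does not depend on the inputs at its own slot. So, on this tree, the histories of the different inputs of an agent are independent. By induction, a uniform $\rho$-slot answers $1$ in every round with probability $\eta p_\rho+(1-\eta)F_\rho(p)=p_\rho$.

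Let $\delta^T_\rho$ be the probability that its answers in rounds $T$ and $T+1$ differ. This is zero unless $\rho$ is uncertain. Replace the inputs of round $T$ by those of round $T+1$, one at a time. At each replacement, the other inputs have their law under $\Prob_p$ and are independent of the one being replaced. Hence $\delta^{T+1}\le(1-\eta)J\delta^T$, and $\delta^T\to0$.

Call an agent \emph{settled} if she has no frozen slot and gives the same answers in rounds $T$ and $T+1$. Form the projects whose members are all settled and answer $1$ in round $T$. This is a state, because $x_i\subseteq C_i(O_i)$. Equality holds if $i$ and all her partners are settled and she has no void tuple. By \eqref{e:no}, no project among such agents blocks. The expected number of blocking projects is thus at most $K(\eta+\max_\rho\delta^T_\rho+o(1))n$. Choose $\eta$ small and then $T$ large. The process takes $T+O(1)$ rounds.
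\end{proof}

For part (ii) we regroup a growing share of the tuples. The output of a local process can only move gradually. We show that almost stable states cannot.

\begin{proof}[Proof of (ii)]
Choose $c$ so small that, for a process with $c\log n$ rounds, a swap affects the labels of $O(n^{1/3})$ agents. Suppose that the claim fails. Fixing the seeds, we obtain along a subsequence deterministic processes with $o(n)$ blocking projects in expectation. Let $\ell(G)$ be the induced labeling.

Pass to a subsequence on which the expected profile of $\ell(G)$, divided by $n$, converges. The limit is supported on valid labelings. By Lemma \ref{l:std}(a), the profile is within $o(n)$ of its mean with probability $1-o(1/n)$. Some such profile occurs with probability $n^{-O(1)}$. By Lemma \ref{l:rigid}, the limit is $\Prob_p$ for an aggregate equilibrium $p$.

By the Perron--Frobenius theorem there is a nonzero $v\ge0$ with $vJ=\lambda v$, where $\lambda=\lambda(p)>1$. Let $U$ be the support of $v$. If $\rho\in U$ and $J_{\rho\rho'}>0$, then $\rho'\in U$. Consequently, as long as the inputs from roles that are not uncertain keep their constant values, the answer at a slot with role in $U$ depends only on inputs from roles in $U$. We call these $U$-inputs. Fix a small $\delta>0$. No constant below depends on $\delta$.

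\emph{Step 1: a path of groupings.} Order the tuples of each activity at random. For $0\le j\le n$, \emph{mark} the slots in the first $jm_a/n$ tuples of each activity $a$, and regroup them uniformly to obtain $G^j$. Shuffling in one tuple at a time, we can arrange that $G^j$ and $G^{j+1}$ differ by $O(1)$ swaps. Each $G^j$ is uniform and $G^0=G$.

Let $\zeta_\rho(j)$ be the share of $\rho$-slots whose answers differ in $\ell(G)$ and $\ell(G^j)$. The quantity $j/n+\sum_{\rho\in U}\zeta_\rho(j)$ moves from $0$ to at least $1$ in steps of size $o(1)$. So it equals $\delta+o(1)$ for some $j$.

With probability tending to one, two further properties hold for all $j$. The profile of $\ell(G^j)$ is asymptotically $\Prob_p$. And, by concentration for sampling without replacement, the marks of a uniform agent are asymptotically independent of each other and of her labels in $\ell(G)$.

There are polynomially many possibilities for $j$ and for the joint profile of $\ell(G)$, the marks and $\ell(G^j)$. Fix one that has all these properties and occurs with probability $n^{-O(1)}$. Pass to a subsequence on which it converges, with $j/n\to\eta$ and $\zeta_\rho(j)\to\zeta_\rho$. Then
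\begin{equation}\label{e:delta}
\eta+\sum_{\rho\in U}\zeta_\rho=\delta .
\end{equation}

\emph{Step 2: the joint limit.} Fix a first labeling $\ell$ and a set $Z$ of slots with the chosen profile. Condition on the event that $\ell$ makes $G$ consistent and that $Z$ is the marked set. Then $G^j$ is uniform in a refined model. Each activity is split into one for the marked slots and one for the unmarked slots with each label. The type of an agent includes her marks and her labels in $\ell$.

By Lemma \ref{l:rigid}, the probabilities of these conditioning events sum to at most $e^{o(n)}$. So, in the refined model, the expected number of consistent second labelings with the chosen profile is at least $e^{-o(n)}$. We apply Lemma \ref{l:rigid} to that model. In the limit, given the type, the marks and the first labels of an agent:
\begin{itemize}
\item her second inputs are independent;
\item at a marked slot, their law does not depend on her first labels;
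\item at an unmarked slot with first label $\tau$, the input from role $\rho$ changes with probability $f(\rho,\tau)$, the share of unmarked $\rho$-slots with first label $\tau$ whose answer changes.
\end{itemize}
For $\rho\in U$ we have $(1-\eta)\pi_a(\tau)f(\rho,\tau)\le\zeta_\rho$, where $\pi_a$ is the product law given by $p$. So $f(\rho,\tau)\le K\delta$ for every label of positive probability. Inputs from roles that are not uncertain never change, because both labelings have law $\Prob_p$.

\emph{Step 3: first-order effects.} Suppose that the input from role $\rho'$ at slot $t$ is pivotal for slot $s$. Then $t\ne s$, and the other inputs at $t$ are $1$. The answer at $t$ is also $1$. Otherwise, by Lemma \ref{l:sum}(a), adding or removing $t$ would keep the offered set in the same interval, and no answer would change. Thus every coordinate of $\tau_t$ other than $\rho'$ equals $1$.

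Each $\rho'\in U$ has $J_{\rho\rho'}>0$ for some $\rho$. By what we have just shown, a $\rho'$-slot is offered with positive probability. Let $y_{\rho'}$ be the probability that a uniform $\rho'$-slot changes its answer, given that it is unmarked and is offered in the first labeling. This is the mean of $f(\rho',\tau)$ when $\tau_{\rho'}$ has mean $p_{\rho'}$ and all other coordinates are $1$. Set $y=0$ outside $U$.

The value of an input is independent of its being pivotal. Therefore, for a uniform $\rho$-slot $s$ with $\rho\in U$,
\begin{equation}\label{e:lin}
\E\sum_{t}\sum_{\rho'\in U}\mathbf 1\{\text{input $(t,\rho')$ is pivotal for }s\}\,f(\rho',\tau_t)=(Jy)_\rho .
\end{equation}
The same holds conditionally on $s$ being offered and unmarked, since this event is independent of the first inputs at the other slots.

\emph{Step 4: the contradiction.} Take such a slot $s$, offered and unmarked. Its answer changes on each of the following disjoint events.

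First, no slot of the agent is marked, exactly one $U$-input changes, and that input is pivotal. By \eqref{e:lin}, this has probability at least $(1-K\delta)(Jy)_\rho$.

Second, exactly one slot $t$ is marked, the answer at $s$ depends on whether $t$ is offered, $t$ is offered in exactly one of the two labelings, and no $U$-input outside $t$ changes. Let $q_t$ be the $\Prob_p$-probability that $t$ is offered. The second inputs at $t$ are independent of the first ones, so its status changes with probability at least $\min\{q_t,1-q_t\}$. The event therefore has probability at least $(1-K\delta)\eta c_\rho$. Here $c_\rho\ge0$ depends only on the model and on $p$, and $c_\rho>0$ whenever row $\rho$ of $J$ is nonzero.

Hence $y_\rho\ge(1-K\delta)\big((Jy)_\rho+\eta c_\rho\big)$ for $\rho\in U$. Multiplying by $v_\rho$ and summing,
\[
\sum_\rho v_\rho y_\rho\ \ge\ (1-K\delta)\Big(\lambda\sum_\rho v_\rho y_\rho+\eta\sum_\rho v_\rho c_\rho\Big).
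\]
The last sum is positive because $vJ\ne0$. If $(1-K\delta)\lambda>1$, we conclude that $y=0$ and $\eta=0$.

Finally, the answer at a slot with role $\rho\in U$ changes only if a pivotal $U$-input changes or at least two $U$-inputs change. By \eqref{e:lin}, $\zeta_\rho\le(Jy)_\rho+K\delta^2=K\delta^2$. Then \eqref{e:delta} gives $\delta\le K\delta^2$, which is false for small $\delta$.
\end{proof}

\begin{example}[Markets with $k$ sides]
There is one activity with $k$ roles. Each agent has $d$ slots of a single role, ranks them strictly, and has time for one. She answers $1$ when no better slot is offered. Hence
\[
F_\rho(p)=\phi(q_\rho),\qquad q_\rho=\prod_{\rho'\ne\rho}p_{\rho'},\qquad \phi(q)=\frac{1-(1-q)^d}{dq}.
\]
At a fixed point, $q_\rho\phi(q_\rho)=\prod_{\rho'}p_{\rho'}$ for every $\rho$, so all the $q_\rho$ are equal. The aggregate equilibrium is thus unique and solves $q=\phi(q)^{k-1}$. Answers are decreasing in the inputs, so $J$ is minus the Jacobian of $F$, and
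\[
\lambda=(k-1)\Big(1-\frac{(1-q)^{d-1}}{\phi(q)}\Big).
\]
For pairs, $\lambda<1$ for every $d$. For teams of three, $\lambda\approx0.93$ when $d=3$ and $\lambda\approx1.06$ when $d=4$.

In the last case, Proposition \ref{p:main} gives a coalitionally stable state after $O(\sqrt{n\log n})$ removals on average. Yet every process with at most $c\log n$ rounds leaves a positive share of blocking projects.
\end{example}

\section{Conclusions and future research}\label{s:concl}

When partners are drawn at random from large pools, a planner can obtain stability by removing a vanishing share of the technology, as long as complementarities are confined to one member of each team. With two such members this guarantee is lost. Even when almost stable states exist, agents may be unable to find them by local communication.

Three questions remain open. The first is the true number of removals: our method loses a factor $\sqrt m$ in the concentration step, and a logarithmic number may be enough. The second is whether Proposition \ref{p:two}, whose construction needs a very large $D$, has a counterpart with few opportunities per agent or with two sides. The third is computational. Our existence proof is not constructive, and we do not know whether a planner can find the state of Proposition \ref{p:main} in polynomial time when $\lambda>1$.

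\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Adachi, H. (2000). On a characterization of stable matchings. \emph{Economics Letters} 68.
\item Aharoni, R. and T. Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory B} 87.
\item Aldous, D. and A. Bandyopadhyay (2005). A survey of max-type recursive distributional equations. \emph{Annals of Applied Probability} 15.
\item Alkan, A. (1988). Nonexistence of stable threesome matchings. \emph{Mathematical Social Sciences} 16.
\item Ashlagi, I., M. Braverman and A. Hassidim (2014). Stability in large matching markets with complementarities. \emph{Operations Research} 62.
\item Azevedo, E. and J. Hatfield (2018). Existence of equilibrium in large matching markets with complementarities. Working paper.
\item Backhausz, \'A., C. Bordenave and B. Szegedy (2022). Typicality and entropy of processes on infinite trees. \emph{Annales de l'Institut Henri Poincar\'e (B)} 58. arXiv:2102.02653.
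\item Boncinelli, L., A. Muscillo and P. Pin (2021). Efficiency and stability in a process of teams formation. arXiv:2103.13712.
\item Bowen, L. (2010). A measure-conjugacy invariant for free group actions. \emph{Annals of Mathematics} 171.
\item Brise, Y. and B. G\"artner (2011). Clarkson's algorithm for violator spaces. \emph{Computational Geometry} 44.
\item Che, Y.-K., J. Kim and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87.
\item Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28.
\item Flor\'een, P., P. Kaski, V. Polishchuk and J. Suomela (2010). Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica} 58.
\item Frieze, A. (1990). On the independence number of random graphs. \emph{Discrete Mathematics} 81.
\item Gale, D. and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.
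\item Gamarnik, D. and M. Sudan (2017). Limits of local algorithms over sparse random graphs. \emph{Annals of Probability} 45.
\item Greinecker, M. and K. Vocke (2026). Many-to-many stable matching in large economies. arXiv:2604.26902.
\item Jagadeesan, R. and K. Vocke (2024). Stability in large markets. \emph{Review of Economic Studies} 91.
\item Kelso, A. and V. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50.
\item Kojima, F., P. Pathak and A. Roth (2013). Matching with couples: stability and incentives in large markets. \emph{Quarterly Journal of Economics} 128.
\item Marcus, S., A. Turner, G. Bunin and B. Derrida (2026). Fixed points of Boolean networks with sparse connections. arXiv:2603.01008.
\item Nguyen, T. and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108.
\item Pycia, M. (2012). Stability and preference alignment in matching and coalition formation. \emph{Econometrica} 80.
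\item Rostek, M. and N. Yoder (2020). Matching with complementary contracts. \emph{Econometrica} 88.
\end{list}

\end{document}
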